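\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\roman*)}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator\Am{Am}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Bir{Bir}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\cores{cor}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Pic{Pic}

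\numberwithin{equation}{section}

\title[Non-Jordan birational automorphism groups]
{Varieties whose birational automorphism groups are not Jordan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a variety over an algebraically closed field of characteristic
zero, and let $F$ be the generic fiber of its maximal rationally connected
fibration. We show that any failure of the Jordan property for $\Bir(X)$ is
detected by the theta groups of a single abelian variety. We classify the
varieties for which the property fails when $\dim F\le 2$, and we classify
them up to stable birational equivalence when $F$ is a form of a toric
variety of any dimension. This solves a problem of Popov for these two
classes, and extends the classification of Prokhorov and Shramov for
threefolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:int}

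Let $X$ be a variety over an algebraically closed field $k$ of characteristic
zero. Its birational automorphism group $\Bir(X)$ is called \emph{Jordan} if
every finite subgroup has a normal abelian subgroup of index bounded in terms
of $X$. Popov asked for a description of the varieties with this property
\cite{Popov11, Popov14}. Zarhin found the first varieties without it: theta
groups act birationally on the product of a nonzero abelian variety with
$\bP^1$ \cite{Zarhin}. By work of Prokhorov and Shramov \cite{PS14, PS16},
completed by Birkar \cite{Birkar}, the group $\Bir(X)$ is Jordan if $X$ is not
uniruled or has irregularity zero. Bandman and Zarhin proved the same for
nontrivial conic bundles over non-uniruled varieties \cite{BZ}. Popov's
problem has been solved for surfaces \cite{Popov11, Zarhin} and for
threefolds \cite{PS18}. Here we study it in arbitrary dimension.

Let $X\dashrightarrow B$ be the maximal rationally connected fibration. Put
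$K=k(B)$, and let $F$ be a smooth projective model of the generic fiber. We
choose the projective model $B$ as in Section~\ref{sec:prelim}; a minimal
model will do. Then $A=\Aut^0(B)$ is an abelian variety.

Consider a finite subgroup $G\subset\Bir(X)$ which acts on $B$ through $A$.
It then acts on $A$ by translations, and its derived subgroup $[G,G]$ acts by
scalars on every $G$-linearized line bundle $L$ on $A$. We denote by
$\theta(G)$ the largest order of the image of $[G,G]$ in $k^*$, as $L$ and its
linearization vary. Our first result holds for all varieties.

\begin{maintheorem}\label{thm:theta}
The group $\Bir(X)$ is Jordan if and only if $\theta(G)$ is bounded, where
$G$ runs over the finite subgroups of $\Bir(X)$ acting on $B$ through $A$.
\end{maintheorem}

The next two results give geometric answers. By a \emph{twisted product} we
mean a quotient $(A'\times Y)/G$, where $A'$ is a nonzero abelian variety, $Y$
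is a quasi-projective variety with an action of a finite subgroup
$G\subset A'$, and $g\cdot(a,y)=(a-g,g\cdot y)$.

\begin{maintheorem}\label{thm:toric}
Assume that $F$ is stably birational over $K$ to a torsor under a $K$-torus.
Then the following are equivalent:
\begin{enumerate}
\item\label{toric1} $\Bir(X\times\bP^r)$ is not Jordan for some $r\ge 0$.
\item\label{toric2} $X$ is stably birational to a twisted product.
\end{enumerate}
\end{maintheorem}

The assumption holds for all $K$-forms of smooth projective toric varieties,
such as products of Severi--Brauer varieties and del Pezzo surfaces of degree
at least $6$.

To state a result about $X$ itself, consider the finite group
\[ \Am(X)=\Ker\big(\Br(K)\longrightarrow\Br(k(X))\big). \]
Let $\Delta\subset B$ be the union of the prime divisors along which some
element of $\Am(X)$ is ramified. We say that $X$ is \emph{ruled} if it is
birational to $Z\times\bP^1$ for some variety $Z$.

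\begin{maintheorem}\label{thm:exact}
Assume that $\dim F\le 2$, or that $F$ is birational over $K$ to a product of
$\bP^1$ and Severi--Brauer varieties. Then the following are equivalent:
\begin{enumerate}
\item\label{ex1} $\Bir(X)$ is not Jordan.
\item\label{ex2} $X$ is ruled, and is stably birational to a twisted product.
\item\label{ex3} $X$ is ruled, and $\Delta$ is stable by a nonzero abelian
subvariety of $A$.
\item\label{ex4} $\Bir(X)$ contains a Heisenberg group of order $\ell^3$ for
all but finitely many primes $\ell$.
\end{enumerate}
\end{maintheorem}

For example, let $Z$ be a fibration in Severi--Brauer varieties over a simple
abelian variety, and let $r\ge1$. Then $\Bir(Z\times\bP^r)$ is Jordan exactly
when the Brauer class of the generic fiber is ramified along some divisor.

If $B$ is a point or a curve of genus at least $2$, then $A=0$ and $\Bir(X)$
is Jordan. So Theorem~\ref{thm:exact} decides the question for all
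threefolds, and for all fourfolds except those for which $B$ is an elliptic
curve. We do not obtain a geometric classification of the latter, nor of
varieties with arbitrary $F$; in that generality we only have
Theorem~\ref{thm:theta}.

The proof of Theorem~\ref{thm:theta} starts from Guld's theorem that finite
subgroups of $\Bir(X)$ are nilpotent of class at most two, up to bounded index
\cite{Guld}. We carry the characters of their derived subgroups down to $A$ by
taking determinants of cohomology. Euler characteristics are used in a similar
way by Duncan and Sharma to bound Amitsur groups \cite{DS}. For
Theorem~\ref{thm:toric} we use the N\'eron--Severi torus and the elementary
obstruction of Colliot-Th\'el\`ene and Sansuc \cite{CTSa}. We show that, up to
stable equivalence, they extend over the generic orbit of an abelian
subvariety of $A$, and hence come from a finite \'etale cover of that orbit.
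The ruledness in Theorem~\ref{thm:exact} is a consequence of \cite{BZ} and of
a theorem of Shramov and Vologodsky \cite{SV}.

The idea that ruledness and actions of abelian varieties should govern Popov's
problem goes back at least to Xu \cite{Xu}. A ramification condition similar
to \ref{ex3} occurs in Yasinsky's recent classification of real threefolds
with non-Jordan birational automorphism groups
\cite[Thm.~C, Rem.~1.10]{Yasinsky}.

Section~\ref{sec:prelim} collects facts on the base $B$, on twisted products
and on theta groups. Theorem~\ref{thm:theta} is proved in
Section~\ref{sec:theta}. The extension of the invariants of $F$ over the
generic orbit is carried out in Section~\ref{sec:first}, and is used in
Section~\ref{sec:Y} to construct the twisted product of
Theorem~\ref{thm:toric}. We deduce Theorem~\ref{thm:exact} in
Section~\ref{sec:exact}.

\section{Preliminaries and notation}\label{sec:prelim}

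Varieties are geometrically integral, and are defined over $k$ unless another
field is named. Cohomology of tori and of finite sheaves is \'etale
cohomology. For abelian varieties we refer to \cite{Mumford}. If $L$ is a line
bundle on an abelian variety $A'$, then $\phi_L\colon A'\to\Pic^0(A')$ denotes
the homomorphism $a\mapsto t_a^*L\otimes L^{-1}$. It is an isogeny when $L$ is
ample.

The subfield $K\subset k(X)$ is stable by $\Bir(X)$, see
\cite[IV.5]{Kollar}. This gives an exact sequence
\[ 1\longrightarrow\Bir_K(F)\longrightarrow\Bir(X)\longrightarrow\Bir(B). \]
The variety $B$ is not uniruled \cite{GHS}. By \cite[\S 4]{PS14}, we may choose
it normal, projective and $\bQ$-factorial, and such that all its birational
automorphisms are isomorphisms in codimension one. We fix such a model. Since
$B$ is not uniruled, $A=\Aut^0(B)$ has no nontrivial connected linear subgroup,
so it is an abelian variety. We put $d=\dim F$.

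The group $\Am(X)$ is a torsion quotient of the Galois invariants of
$\Pic(F_{\bar K})$, and hence is finite. Replacing $X$ with $X\times\bP^r$
does not change $B$, $A$, $\Am(X)$ or $\Delta$.

The first lemma is essentially contained in \cite{PS14}.

\begin{lemma}\label{lem:base}
The index of $G\cap A$ in $G$ is bounded, as $G$ runs over the finite
subgroups of $\Bir(B)$. Every divisible abelian subgroup of $\Bir(B)$ is
contained in $A$.
\end{lemma}

\begin{proof}
Let $N$ be the group of Weil divisors on $B$ modulo numerical equivalence. If
$p\colon\tilde B\to B$ is a projective resolution and $D$ is a numerically
trivial divisor on $\tilde B$, then $D=p^*p_*D$ by the negativity lemma, and
so $p_*D$ is numerically trivial. It follows that $N$ is free of finite rank,
and that $\Bir(B)$ acts on $N$ by strict transforms.

An element of the kernel of this action is an isomorphism in codimension one
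which takes an ample divisor to an ample divisor. So it is an automorphism. The
graphs of these automorphisms all have the same Hilbert polynomial, and hence
the kernel contains $A$ with finite index. Both assertions follow, since
$\GL(N)$ has finite subgroups of bounded order and is residually finite.
\end{proof}

The next lemma is a form of the Nishi--Matsumura theorem.

\begin{lemma}\label{lem:twisted}$ $
\begin{enumerate}
\item\label{tw1} For any abelian subvariety $A'\subset A$, there are a finite
subgroup $G_0\subset A'$ and an $A'$-equivariant morphism $B\to A'/G_0$.
\item\label{tw2} Let $W$ be a smooth quasi-projective variety with an action of
a nonzero abelian variety $A'$ and an equivariant morphism $f\colon W\to A'/G$,
where $G$ is finite. Then $W$ is a twisted product.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{tw1} Fix an ample line bundle on $B$, and let $L_b$ be its pull-back under
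the orbit map $A'\to B$ of a point $b$. The action is faithful, so its
stabilizers are affine, hence finite. Thus $L_b$ is ample. Fix $b_0\in B$ and
put $L=L_{b_0}$. The morphism
\[ \psi\colon B\longrightarrow\Pic^0(A'),\quad b\longmapsto L_b\otimes L^{-1} \]
satisfies $\psi(a\cdot b)=\psi(b)+\phi_L(a)$. We may take $G_0=\Ker(\phi_L)$.

\ref{tw2} Let $Y$ be the fiber of $f$ at the origin. The action map
$A'\times Y\to W$ is the pull-back of the $G$-torsor $A'\to A'/G$, so that
$W=(A'\times Y)/G$; see \cite[\S 3]{BB}. In particular, $Y$ is smooth and $G$
permutes its components transitively. It remains to replace $Y$ with a
component, and $G$ with the stabilizer of that component.
\end{proof}

Finally, we recall Zarhin's construction \cite{Zarhin} in the form that we need.

\begin{lemma}\label{lem:heis}
Let $f\colon Z\dashrightarrow A'/G$ be a dominant rational map, where $A'$ is a
nonzero abelian variety and $G$ is a finite subgroup. Assume that, for every
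large prime $\ell$, the group $A'[\ell]$ acts birationally on $Z$ so that $f$
is equivariant. Then $\Bir(Z\times\bP^1)$ contains a Heisenberg group of order
$\ell^3$ for every large prime $\ell$. In particular, it is not Jordan.
\end{lemma}

\begin{proof}
Let $L$ be an ample line bundle on $A'/G$. For $\ell$ large, $A'[\ell]$ maps
isomorphically onto $(A'/G)[\ell]$, which is the Sylow $\ell$-subgroup of
$\Ker(\phi_{L^\ell})$. The commutator pairing of the theta group of $L^\ell$ is
nondegenerate \cite[\S 23]{Mumford}. So there are $x,y\in A'[\ell]$ whose lifts
to $L^\ell$ do not commute. If we choose lifts of order $\ell$, they generate a
Heisenberg group $H$ of order $\ell^3$, whose center acts by scalars. This
group acts faithfully and birationally on the total space of $f^*L^\ell$, which
is birational to $Z\times\bP^1$. Every abelian subgroup of $H$ has index at
least $\ell$.
\end{proof}

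\section{Proof of Theorem \ref{thm:theta}}\label{sec:theta}

In this section, $X$ is arbitrary. We use two known results.

\begin{itemize}
\item Every finite subgroup of $\Bir(X)$ has a nilpotent subgroup of class at
most two, of index bounded in terms of $X$ \cite{Guld}.
\item A finite group acting on a smooth projective rationally connected variety,
over an algebraically closed field of characteristic zero, has a subgroup which
fixes a point and whose index is bounded in terms of the dimension
(\cite[Thm.~4.2]{PS16} and \cite{Birkar}).
\end{itemize}

\begin{lemma}\label{lem:nil}
There are integers $c$ and $s$ such that every finite subgroup of $\Bir(X)$ has
a subgroup $G$ of index at most $c$ with the following properties: $G$ acts on
$B$ through $A$, the subgroup $[G,G]$ is central, and $G$ is generated by $s$
elements.
\end{lemma}

\begin{proof}
The first two properties are given by Lemma~\ref{lem:base} and Guld's theorem.
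The group $G\cap\Bir_K(F)$ acts faithfully on a smooth projective model of
$F_{\bar K}$. A subgroup of bounded index fixes a point, and hence embeds in
$\GL_d(\bar K)$. By Jordan's theorem, $G\cap\Bir_K(F)$ thus has an abelian
subgroup of bounded index generated by $d$ elements. The image of $G$ in $A$ is
generated by $2\dim A$ elements. This bounds the number of generators of $G$.
\end{proof}

Let $\delta$ be the least common multiple of $1,2,\dots,d+1$.

\begin{proposition}\label{prop:char}
Let $G\subset\Bir(X)$ be a finite subgroup acting on $B$ through $A$, and let
$C$ be a central subgroup acting trivially on $B$. For any character
$\lambda\colon C\to k^*$, there is a $G$-linearized line bundle on $A$ on which
$C$ acts by $\lambda^\delta$.
\end{proposition}

\begin{proof}
We use the following remark twice. Let $G$ act on a regular integral noetherian
scheme $E$, and semilinearly on a one-dimensional vector space $R$ over its
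function field. The orbit of a nonzero vector generates a coherent
$\cO_E$-submodule of $R$. Its double dual is a $G$-linearized line bundle with
generic fiber $R$.

Choose a smooth projective $G$-equivariant model of the field $k(X)^C$ which
maps to $B$, and let $E$ be its generic fiber. Then $E$ is a smooth projective
$K$-variety of dimension $d$. It is dominated by $F$, so it is geometrically
rationally connected and $\chi(E,\cO_E)=1$. The $\lambda$-eigenspace of $C$ in
$k(X)$ has dimension one over $k(X)^C$. It is stable by $G$, because $C$ is
central. By the remark, we get a $G$-linearized line bundle $\cL$ on $E$ on
which $C$ acts by $\lambda$.

Put $P(j)=\chi(E,\cL^j)$, and consider the one-dimensional $K$-vector spaces
\[ D_j=\bigotimes_i\big(\det H^i(E,\cL^j)\big)^{(-1)^i}. \]
The group $G$ acts semilinearly on $D_j$, and $C$ acts by $\lambda^{jP(j)}$.
Since $P$ is a polynomial of degree at most $d$, we have
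\[ \sum_{j=1}^{d+1}n_jP(j)=P(0)=1,\quad\text{where }
n_j=(-1)^{j-1}\binom{d+1}{j}. \]
So $C$ acts by $\lambda^\delta$ on $D=\bigotimes_{j=1}^{d+1}D_j^{\,n_j\delta/j}$.

Choose a nonzero $v\in D$ and write $g\cdot v=u_gv$. Then $(u_g)$ is a cocycle
of $G$ with values in $K^*$, whose restriction to $C$ is $\lambda^\delta$. Let
$b\in B$ be a point at which all the $u_g$ are regular and nonzero. They are
then units in the local ring of $B$ at the generic point of $A\cdot b$. This
ring is stable by $G$, and the orbit map gives an equivariant homomorphism from
it to $k(A)$. The image of $(u_g)$ defines a semilinear action of $G$ on a
one-dimensional $k(A)$-vector space, on which $C$ acts by $\lambda^\delta$. We
conclude by applying the remark to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:theta}$]
Let $G\subset\Bir(X)$ be finite and act on $B$ through $A$. In its image in
the automorphism group of a linearized line bundle on $A$, commutators are
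scalars. Hence this image satisfies the identities
\begin{equation}\label{eq:comm}
[g^m,h^n]=[g,h]^{mn}.
\end{equation}
If $G$ has a normal abelian subgroup of index $n$, it follows that
$\theta(G)$ divides $n^2$. So $\theta$ is bounded if $\Bir(X)$ is Jordan.

Conversely, assume that $\theta$ is bounded. Let $G$ be as in
Lemma~\ref{lem:nil}, and let $n$ be the exponent of the central subgroup
$C=[G,G]$. Proposition~\ref{prop:char}, applied to a character of order $n$,
gives $n\le\delta\,\theta(G)$. Now \eqref{eq:comm} holds in $G$ itself, so the
quotient of $G$ by its center is abelian and killed by $n$. Its order is thus
at most $n^s$. Therefore every finite subgroup of $\Bir(X)$ has an abelian
subgroup of bounded index, and hence a normal one.
\end{proof}

\begin{corollary}\label{cor:nec}
Assume that $\Bir(X)$ is not Jordan. Then infinitely many elements of $A$ lift
to $\Bir(X)$, and $\Bir_K(F)$ has finite subgroups of unbounded order.
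\end{corollary}

\begin{proof}
By \eqref{eq:comm}, the integer $\theta(G)$ divides the exponent of the image of
$G$ in $A$. It also divides the order of $[G,G]\subset\Bir_K(F)$.
\end{proof}

\section{Proof of Theorem \ref{thm:toric}: first steps}\label{sec:first}

If $W=(A'\times Y)/G$ is a twisted product, then $A'$ acts on $W$ and the
projection $W\to A'/G$ is equivariant. So $\Bir(W\times\bP^1)$ is not Jordan,
by Lemma~\ref{lem:heis}. This proves the implication
\ref{toric2}$\Rightarrow$\ref{toric1} of Theorem~\ref{thm:toric}. We now prepare
the proof of the converse.

\subsection{Torsors under tori}

A $K$-torus $Q$ is \emph{quasi-trivial} if its character group has a basis
permuted by $\Gal(\bar K/K)$. Such a torus is rational, and $H^1(K',Q)=0$ for
every field extension $K'/K$.

Consider pairs $(S,e)$, where $S$ is a $K$-torus and $e\in H^2(K,S)$. We write
$(S,e)\sim(S',e')$ if there are quasi-trivial tori $Q,Q'$ and an isomorphism
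$S\times Q\simeq S'\times Q'$ which takes $(e,0)$ to $(e',0)$. This is an
equivalence relation, and $(S,e)\sim(S,-e)$. If $(S,e)\sim(S',e')$, then some
homomorphism $S\to S'$ takes $e$ to $e'$.

Let $E$ be a torsor under a $K$-torus $T$. We say that $(S,e)$ \emph{presents}
$E$ if there is an exact sequence $1\to S\to Q\to T\to 1$, with $Q$
quasi-trivial, such that $e$ is the image of $[E]$ under
$\partial\colon H^1(K,T)\to H^2(K,S)$.

\begin{lemma}\label{lem:present}
Torsors presented by equivalent pairs are stably birational over $K$.
\end{lemma}

\begin{proof}
Let $E_1,E_2$ be such torsors, under $T_1=Q_1/S_1$ and $T_2=Q_2/S_2$. After
multiplying $S_i$ and $Q_i$ by a quasi-trivial torus, we may assume that both
are presented by the same pair $(S,e)$. Put $T=(Q_1\times Q_2)/S$, where $S$ is
embedded diagonally. The class $e$ vanishes in $H^2(K,Q_1\times Q_2)$, so
$e=\partial[E]$ for some $T$-torsor $E$. The image of $[E]$ in $H^1(K,T_i)$ is
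$[E_i]$, because $H^1(K,T_i)\to H^2(K,S)$ is injective. Thus $E$ is a
$Q_2$-torsor over $E_1$ and a $Q_1$-torsor over $E_2$. Both are generically
trivial, and the $Q_i$ are rational.
\end{proof}

Let $F$ be any smooth projective geometrically rationally connected
$K$-variety. Following \cite{CTSa}, let $S_F$ be the torus with character group
$\Pic(F_{\bar K})$, and let
\[ e_F\in\Ext^2_{\Gal(\bar K/K)}(\Pic(F_{\bar K}),\bar K^*)=H^2(K,S_F) \]
be the class of the exact sequence
\[ 0\longrightarrow\bar K^*\longrightarrow\bar K(F)^*\longrightarrow
\Div(F_{\bar K})\longrightarrow\Pic(F_{\bar K})\longrightarrow0. \]
The following facts are standard, and we recall their proofs.

\begin{lemma}\label{lem:invariant}$ $
\begin{enumerate}
\item\label{inv1} The equivalence class of $(S_F,e_F)$ depends only on the
stable birational class of $F$ over $K$.
\item\label{inv2} If $F$ is a compactification of a torsor $E$ under a torus $T$,
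then $(S_F,\pm e_F)$ presents $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{inv1} It suffices to compare $F$ with $F'$, where $F'\to F$ is either a
birational morphism of smooth projective varieties or the projection
$F\times\bP^r\to F$. In both cases,
$\Pic(F'_{\bar K})=\Pic(F_{\bar K})\oplus P$. Here $P$ is the permutation module
on the exceptional prime divisors in the first case, and is generated by the
pull-back of a hyperplane in the second. The class $e_{F'}$ restricts to $e_F$
on the first summand. It restricts to $0$ on $P$, since $P$ lifts equivariantly
to $\Div(F'_{\bar K})$.

\ref{inv2} Let $P$ be the permutation module of divisors on $F_{\bar K}$
supported outside $E_{\bar K}$. Since $\Pic(E_{\bar K})=0$, the class $e_F$ is
the Yoneda product of the exact sequences
\[ 0\to\bar K^*\to\bar K[E]^*\to\hat T\to0,\qquad
0\to\hat T\to P\to\Pic(F_{\bar K})\to0, \]
where $\hat T$ is the character group of $T$. The first has class $\pm[E]$ in
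$H^1(K,T)$. The second is dual to an exact sequence $1\to S_F\to Q\to T\to1$
with $Q$ quasi-trivial.
\end{proof}

\subsection{Extension over the generic orbit}

Assume now that $\Bir(X\times\bP^r)$ is not Jordan for some $r$. Each $t\in A$
defines an automorphism of $K$, and we denote by $t^*$ the corresponding base
change. If $t$ lifts to $\Bir(X\times\bP^r)$, then $t^*F$ is stably birational
to $F$ over $K$. By Corollary~\ref{cor:nec}, the elements that lift form an
infinite subgroup of $A$. Let $A'$ be the neutral component of its closure, and
let $\Lambda$ be its intersection with $A'$. Then $A'\neq0$, the subgroup
$\Lambda$ is dense in $A'$, and Lemma~\ref{lem:invariant}\ref{inv1} gives
\begin{equation}\label{eq:inv}
(t^*S_F,t^*e_F)\sim(S_F,e_F)\quad\text{for all }t\in\Lambda.
\end{equation}

By Rosenlicht's theorem, there are a smooth $A'$-stable dense open subset
$U\subset B$ and a smooth surjective morphism $q\colon U\to V$ whose geometric
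fibers are the $A'$-orbits. Let $\Omega$ be the generic fiber of $q$. It has
function field $K$, it is homogeneous under $A'_{k(V)}$, and it becomes an
abelian variety over the algebraic closure of $k(V)$.

\begin{proposition}\label{prop:extend}
There are a torus $S$ over $\Omega$ and a torsion class in $H^2(\Omega,S)$,
with image $e\in H^2(K,S)$, such that $(S_K,e)\sim(S_F,e_F)$.
\end{proposition}

\begin{proof}
We first construct the torus. Let $\Sigma$ be the finite set of points of
codimension one of $\Omega$ at which the Galois module $\Pic(F_{\bar K})$ is
ramified. Their closures are prime divisors of $B$ which dominate $V$, and hence
are not stable by $A'$. So the elements of $A'$ taking one of these divisors to
itself or to another one lie in a proper closed subset. We may therefore choose
$t\in\Lambda$ such that $t^*S_F$ is unramified at every point of $\Sigma$.

Let $I\subset\Gal(\bar K/K)$ be the closed normal subgroup generated by the
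inertia groups at the points of $\Sigma$. For a $K$-torus $T$, denote by $T_I$
the quotient torus with character group $\hat T^I$. This construction is
functorial and commutes with products. It preserves quasi-trivial tori, since
the sums over the $I$-orbits in a permuted basis form a permuted basis of the
invariants. Moreover, $(t^*S_F)_I=t^*S_F$. Put $S=(S_F)_I$, and let $e$ be the
image of $e_F$ in $H^2(K,S)$. Applying the construction to an isomorphism which
realizes \eqref{eq:inv}, we obtain
\[ (S,e)\sim(t^*S_F,t^*e_F)\sim(S_F,e_F). \]
The character group of $S$ is unramified at all points of codimension one of
$\Omega$. By purity of the branch locus, it is a $\pi_1(\Omega)$-module. So $S$
extends to a torus over $\Omega$, which we also denote by $S$.

Next, we show that $e$ extends locally for the Zariski topology. It extends over
some dense open subset $\Omega_0\subset\Omega$. Let now $t\in\Lambda$ be
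arbitrary. We have $(t^*S,t^*e)\sim(S,e)$ by \eqref{eq:inv}, so some homomorphism
$t^*S\to S$ over $K$ takes $t^*e$ to $e$. This homomorphism extends over
$\Omega$, because $\Gal(\bar K/K)\to\pi_1(\Omega)$ is surjective. Hence $e$
extends over $t^{-1}(\Omega_0)$. These open subsets cover $\Omega$: the complement
of their union is a proper closed subset which is stable by $\Lambda$, and hence
by $A'$.

It remains to obtain a global extension. Let $j$ be the inclusion of the generic
point of $\Omega$, and let $i_x$ be the inclusion of a point $x$ of codimension
one. Denote by $S_*$ the sheaf of cocharacters of $S$. Tensoring the divisor
sequence with $S_*$ gives an exact sequence of \'etale sheaves
\begin{equation}\label{eq:div}
0\longrightarrow S\longrightarrow j_*j^*S\longrightarrow
\cD=\bigoplus_x i_{x*}i_x^*S_*\longrightarrow0.
\end{equation}
The torus $S$ splits over the strict henselizations of $\Omega$. So
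$R^1j_*j^*S=0$ by Hilbert's Theorem 90, and $R^1i_{x*}i_x^*S_*=0$ because
$H^1(K',\bZ)=0$ for any field $K'$. For every dense open subset
$\Omega'\subset\Omega$, the Leray spectral sequences thus yield an exact sequence
\begin{equation}\label{eq:leray}
0\longrightarrow H^2(\Omega',j_*j^*S)\longrightarrow H^2(K,S)\longrightarrow
H^0(\Omega',R^2j_*j^*S)
\end{equation}
and injections
\begin{equation}\label{eq:res}
H^n(\Omega',\cD)\hookrightarrow\bigoplus_{x\in\Omega'}H^n(k(x),S_*),
\qquad n=1,2.
\end{equation}

Since $e$ extends locally for the Zariski topology, it vanishes locally for the
\'etale topology. By \eqref{eq:leray}, it comes from a unique class
$e'\in H^2(\Omega,j_*j^*S)$. If $e$ extends over $\Omega'$, then
$e'|_{\Omega'}$ is the image of that extension, again by \eqref{eq:leray}, and
so it maps to zero in $H^2(\Omega',\cD)$. By \eqref{eq:res}, the image of $e'$ in
$H^2(\Omega,\cD)$ is zero. Thus $e'$ lifts to $H^2(\Omega,S)$. Finally,
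$H^2(K,S)$ and $H^1(\Omega,\cD)$ are torsion groups, and hence so is
$H^2(\Omega,S)$ by \eqref{eq:div}.
\end{proof}

\section{Proof of Theorem \ref{thm:toric}: the construction of $Y$}\label{sec:Y}

We keep the notation of Proposition~\ref{prop:extend}, and we denote by $M$ the
character group of $S$. We will construct a twisted product over $U$ whose
generic fiber is a torsor presented by $(S_K,e)$.

\begin{lemma}\label{lem:cover}
After shrinking $V$, there is a connected finite \'etale Galois cover $U'\to U$,
with group $\Gamma$, which has the following properties.
\begin{enumerate}
\item\label{cov1} The group $\pi_1(\Omega)$ acts on $M$ through $\Gamma$, and $e$
is the image of a class $c\in H^2(\Gamma,\Hom(M,k^*))$.
\item\label{cov2} Put $n=|\Gamma|$. The action $(a,u)\mapsto(na)\cdot u$ of $A'$
on $U$ lifts to an action on $U'$ which commutes with $\Gamma$.
\end{enumerate}
\end{lemma}

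\begin{proof}
\ref{cov1} By the Kummer sequence, $e$ comes from $H^2(\Omega,S[m])$ for some
$m\ge1$. Over the algebraic closure of $k(V)$, the connected finite \'etale covers
of $\Omega$ are abelian varieties. Multiplication by $m$ kills their cohomology
with coefficients in $\bZ/m$ in positive degrees. So $S[m]$ has no higher
cohomology on the universal pro-\'etale cover of $\Omega$, and the
Hochschild--Serre spectral sequence gives
\[ H^2(\Omega,S[m])=H^2(\pi_1(\Omega),\Hom(M,\mu_m)). \]
Our class is therefore inflated from a finite quotient $\Gamma$ of
$\pi_1(\Omega)$ through which the action on $M$ factors. After shrinking $V$, and
replacing $U$ with its preimage, the corresponding cover of $\Omega$ extends to
$U$.

\ref{cov2} Consider the morphism $A'\times U'\to U$ which takes $(a,u')$ to
$(na)\cdot u$, where $u$ is the image of $u'$. As $A'$ is proper, we have
$\pi_1(A'\times U')=\pi_1(A')\times\pi_1(U')$. The first factor maps to $n$-th
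powers in $\pi_1(U)$, so both factors have trivial image in $\Gamma$. Hence the
morphism has a unique lift $\mu\colon A'\times U'\to U'$ such that
$\mu(0,u')=u'$. By uniqueness of lifts, we have
\[ \mu(a,\mu(b,u'))=\mu(a+b,u'),\qquad \mu(a,\gamma u')=\gamma\mu(a,u') \]
for all $a,b\in A'$ and $\gamma\in\Gamma$.
\end{proof}

Choose a surjection from a free $\bZ[\Gamma]$-module of finite rank onto $M$. It
gives an exact sequence of $k$-tori with $\Gamma$-action
\[ 1\longrightarrow S_0\longrightarrow Q_0\longrightarrow T_0\longrightarrow1, \]
where $S_0(k)=\Hom(M,k^*)$. The $\Gamma$-module $Q_0(k)$ is coinduced, so it has no
higher cohomology. Hence $c$ is the boundary of a cocycle $(z_\gamma)$ with values
in $T_0(k)$. Let $\Gamma$ act on the variety $T_0$ by
$\gamma*x=z_\gamma\,\gamma(x)$, and put
\[ W=(U'\times T_0)/\Gamma. \]
The diagonal action of $\Gamma$ is free, so $W$ is a smooth quasi-projective
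variety. It is equipped with a morphism $W\to U$.

The next proposition completes the proof of Theorem~\ref{thm:toric}.

\begin{proposition}\label{prop:W}
The variety $W$ is a twisted product $(A'\times Y)/G$. If $F$ is stably birational
over $K$ to a torsor under a torus, then $X$ is stably birational to $W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover}\ref{cov2}, the group $A'$ acts on $W$ through the factor
$U'$. Compose $W\to U$ with the morphism $B\to A'/G_0$ of
Lemma~\ref{lem:twisted}\ref{tw1}. The result is equivariant, if $a\in A'$ acts on
$A'/G_0$ as the translation by $na$. For this action, $A'/G_0$ is the quotient of
$A'$ by the finite subgroup $\{a\mid na\in G_0\}$. So $W$ is a twisted product by
Lemma~\ref{lem:twisted}\ref{tw2}.

Twisting $S_0$, $Q_0$ and $T_0$ by the Galois extension $k(U')/K$ gives an exact
sequence of $K$-tori $1\to S_K\to Q\to T\to1$, where $Q$ is quasi-trivial. The
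generic fiber $E$ of $W\to U$ is the $T$-torsor defined by $(z_\gamma)$. By
Lemma~\ref{lem:cover}\ref{cov1}, it is presented by $(S_K,e)$.

Assume that $F$ is stably birational to a torsor $E'$ under a torus. By
Lemma~\ref{lem:invariant}, this torsor is presented by a pair equivalent to
$(S_F,e_F)$, and hence to $(S_K,e)$. By Lemma~\ref{lem:present}, the $K$-varieties
$E$, $E'$ and $F$ are stably birational. Therefore so are $W$ and $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

The field $K$ has characteristic zero and contains all roots of unity. We use the
following results over such a field.

\begin{itemize}
\item The finite groups of automorphisms of a smooth conic without rational points
have bounded order \cite{BZ}.
\item A geometrically rational surface is birational to the product of $\bP^1$ and a
conic, or else its finite groups of birational automorphisms have bounded order
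\cite{SV}.
\end{itemize}

\begin{lemma}\label{lem:ruled}
Assume that $\dim F\le2$. If $X$ is ruled, or if $\Bir(X)$ is not Jordan, then $F$ is
birational over $K$ to $\bP^1$ or to the product of $\bP^1$ and a conic.
\end{lemma}

\begin{proof}
The maximal rationally connected fibration of $Z\times\bP^1$ is induced by that of
$Z$. If $X$ is birational to $Z\times\bP^1$, then the generic fiber of the latter
fibration is a point or a conic. If $\Bir(X)$ is not Jordan, we apply
Corollary~\ref{cor:nec} and the two results above.
\end{proof}

Clearly \ref{ex4} implies \ref{ex1}. By Lemma~\ref{lem:ruled}, each of the four
conditions therefore allows us to assume that
\[ X=Z\times\bP^1, \]
where the generic fiber of $Z\dashrightarrow B$ is the product of the Severi--Brauer
varieties of central simple $K$-algebras $D_1,\dots,D_s$, with $s\ge0$. In particular,
$X$ is ruled. By Amitsur's theorem \cite[\S 5.4]{GS}, the classes $\alpha_i=[D_i]$
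generate $\Am(X)$. Let $m$ be the product of the degrees of the $D_i$.

\begin{lemma}\label{lem:descent}
Let $A'\subset A$ be an abelian subvariety which stabilizes $\Delta$, and let $\ell$ be
a prime not dividing $m$. Then the action of $A'[\ell]$ on $B$ lifts to a birational
action on $Z$.
\end{lemma}

\begin{proof}
Let $U$ be the complement of $\Delta$ in the smooth locus of $B$; it is stable by $A'$.
By purity \cite[\S 3.7]{CTSk}, each $\alpha_i$ lies in $\Br(U)\subset\Br(K)$. As
$m\alpha_i=0$, it comes from $H^2(U,\mu_m)$. The connected group $A'$ acts trivially on
this cohomology group, and so it fixes $\alpha_i$.

Put $H=A'[\ell]$ and $K_0=K^H$. Choose an integer $a$ such that
$a|H|\equiv1\pmod m$, and let
\[ \beta_i=a\cores_{K/K_0}(\alpha_i)\in\Br(K_0). \]
The restriction of $\beta_i$ to $K$ is $a\sum_{h\in H}h^*\alpha_i=\alpha_i$. Also,
$m\beta_i=0$. The period and the index of a Brauer class have the same prime factors,
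so the index of $\beta_i$ is prime to $\ell$. Since $[K:K_0]$ is a power of $\ell$, it
follows that $\beta_i$ and $\alpha_i$ have the same index; see \cite[\S 4.5]{GS} for
these facts. Thus $D_i\simeq D'_i\otimes_{K_0}K$ for some central simple $K_0$-algebra
$D'_i$.

Let $Z_0$ be the product of the Severi--Brauer varieties of the $D'_i$. Then
$k(Z)=K\otimes_{K_0}K_0(Z_0)$, and $H$ acts on this field through the first factor.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:exact}$]
\ref{ex1}$\Rightarrow$\ref{ex2}: A maximal torus of the automorphism group of a
Severi--Brauer variety has a dense orbit, which is a torsor. So
Theorem~\ref{thm:toric} applies.

\ref{ex2}$\Rightarrow$\ref{ex3}: Let $X$ be stably birational to $(A'\times Y)/G$. For
some $r$, the group $A'(k)$ acts birationally on $X\times\bP^r$, and there is an
equivariant dominant rational map $X\times\bP^r\dashrightarrow A'/G$. This map factors
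through $B$, as $A'/G$ contains no rational curve. So the image of $A'(k)$ in $\Bir(B)$
is infinite. It is contained in $A$ by Lemma~\ref{lem:base}. It preserves
$\Am(X\times\bP^r)=\Am(X)$, and hence $\Delta$. The stabilizer of $\Delta$ in $A$ is thus
an infinite closed subgroup, and its neutral component is a nonzero abelian subvariety.

\ref{ex3}$\Rightarrow$\ref{ex4}: Let $A'\subset A$ be a nonzero abelian subvariety which
stabilizes $\Delta$. By Lemma~\ref{lem:twisted}\ref{tw1} and Lemma~\ref{lem:descent}, the
composition $Z\dashrightarrow B\to A'/G_0$ satisfies the assumption of
Lemma~\ref{lem:heis}. That lemma gives \ref{ex4}.
\end{proof}

\end{document}
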